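# Minimal models for operated algebras over an arbitrary operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any operad $P$ and a large class of operator identities we construct an explicit dg operad, and we give criteria for it to resolve the operad of $P$-algebras with such an operator. For differential and Reynolds operators it always does. It does so for all rank-one identities of Baxter type if and only if $P$ has the Poincaré–Birkhoff–Witt property. We obtain the minimal models for Rota–Baxter and Nijenhuis operators on commutative, Poisson, pre-Lie, Leibniz, Zinbiel, permutative and diassociative algebras. We also show that Koszulness of $P$ alone is not enough.

## 1. Introduction

Throughout, $\Bbbk$ is a field of characteristic $0$, and $P$ is an operad in vector spaces with $P(0)=0$ and $P(1)=\Bbbk$.

### Previous results

Operads of algebras with an operator are rarely quadratic, and their minimal models have been found one at a time:

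- Rota–Baxter associative algebras, by Wang–Zhou [WZ], after Dotsenko–Khoroshkin [DK] had found the generators;
- differential associative algebras with weight, by Chen–Guo–Wang–Zhou [CGWZ];
- Nijenhuis associative and Lie algebras, by Song–Wang–Zhang–Zhou [S1, S2];
- Rota–Baxter systems, by Qin–Wang–Zhou [QWZ];
- Rota–Baxter Lie algebras, by Chen–Wang–Zhou [CWZ].

Ordinary derivations, where the relation is quadratic, were treated over Koszul operads by Doubek–Lada [DL]. For extended Rota–Baxter algebras a controlling $L_\infty$-algebra is known [Ya]. For Rota–Baxter Poisson algebras a basis of the free algebra is known [Gu].

The five results listed concern only $\mathrm{Ass}$ and $\mathrm{Lie}$. Wang and Zhou [WZ, Introduction] pose the problem of finding a general approach for operated algebras. This paper gives one.

### Operator laws

A **graph law** is a finite-dimensional commutative associative algebra $\Lambda$, not necessarily unital, with a vector space decomposition $\Lambda=L\oplus W$. If $P$ comes from a nonsymmetric operad, $\Lambda$ may be noncommutative.

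An **operator** on a $P$-algebra $A$ is a linear map $R:A\otimes L\to A\otimes W$ whose graph is a subalgebra of $A\otimes\Lambda$. Identifying the graph with $A\otimes L$ gives the **descendent** $P$-algebra $A^\star$.

| Operator | $\Lambda$ | $L$ | $W$ |
|---|---|---|---|
| Rota–Baxter: $Ra\,Rb=R(Ra\,b+a\,Rb+\lambda ab)$ | $\Bbbk[\epsilon]/(\epsilon^2-\lambda\epsilon)$ | $\Bbbk\epsilon$ | $\Bbbk1$ |
| Extended or modified Rota–Baxter | $\Bbbk[\epsilon]/(\epsilon^2-\lambda\epsilon-\nu)$ | $\Bbbk\epsilon$ | $\Bbbk1$ |
| Rota–Baxter system | upper triangular $2\times2$ matrices | $\Bbbk e_{12}$ | diagonal |
| Averaging: $Ra\,Rb=R(a\,Rb)$ | $\langle e_{12},e_{22}\rangle$ | $\Bbbk e_{12}$ | $\Bbbk e_{22}$ |
| Differential: $R(ab)=Ra\,b+a\,Rb+\lambda Ra\,Rb$ | $\Bbbk[\epsilon]/(\epsilon^2-\lambda\epsilon)$ | $\Bbbk1$ | $\Bbbk\epsilon$ |
| Reynolds: $Ra\,Rb=R(Ra\,b+a\,Rb-Ra\,Rb)$ | $\Bbbk[\epsilon]/(\epsilon^2)$ | $\Bbbk\epsilon$ | $\Bbbk(1-\epsilon)$ |

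A graph law has **differential type** if $W$ is an ideal and $\Lambda/W\cong\Bbbk$. It has **Baxter type of rank $r$** if $W$ is a subalgebra isomorphic to $\Bbbk^r$. It has **unital Baxter type** if $W$ is spanned by a unit element of $\Lambda$.

We also treat the **Nijenhuis law**. Here $R:A\to A$, and $(t+R)A[t]$ must be a subalgebra of $A[t]$. For a binary product this says $Ra\,Rb=R(Ra\,b+a\,Rb-R(ab))$. Transporting the structure along $t+R$ and setting $t=0$ defines $A^\star$. For this law put $L=W=\Bbbk$.

For any of these laws, $O$ denotes the operad of $P$-algebras with an operator.

### Results

Fix a cobar resolution $\Omega C\to P$. One can take $C=P^{\text{¡}}$ if $P$ is Koszul, and the bar construction of $P$ in general.

**Theorem A.** For every $P$ and every law, the formulas of §3 define a cofibrant dg operad $O_\infty$ with $H_0(O_\infty)=O$. Its generators of arity $n$ are
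$$s^{-1}\overline C(n)\ \oplus\ \big(C(n)\otimes L^{\otimes n}\otimes W^*\big).$$
If $L$ is a subalgebra, or the law is the Nijenhuis law, the linear part of its differential is induced by $d_C$. In these cases $O_\infty$ is minimal when $d_C=0$.

Call the law **exact over $P$** if $\pi:O_\infty\to O$ is a quasi-isomorphism.

Write $M'(n)=M(n+1)$ for the derivative of an $\mathbb S$-module. For a vector space $Z$, the associative algebra $P'(Z)$ is the universal enveloping algebra of the free algebra $P(Z)$.

- $P$ is **PBW** if $P'$ is a free right $P$-module. By Khoroshkin [Kh], this is equivalent to the Poincaré–Birkhoff–Witt property for enveloping algebras of $P$-algebras.
- We call $P$ **flat** if $P'(X\oplus Z)$ is a free left $P'(Z)$-module for all vector spaces $X,Z$.

Let $\mathrm{Perm}\otimes Q$ denote the Hadamard product. Its operations are those of $Q$ with one marked input.

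**Theorem B.**

(a) The laws of differential type and the Reynolds law are exact over **every** $P$.

(b) All Baxter-type laws of rank one are exact over $P$ **if and only if** $P$ is PBW. In that case the Nijenhuis law is also exact. Over $\mathrm{Com}$, $\mathrm{Ass}$ and $\mathrm{Lie}$, Baxter-type laws of every rank are exact.

(c) If $Q$ is flat, the unital Baxter-type laws and the Nijenhuis law are exact over $Q$ and over $\mathrm{Perm}\otimes Q$.

(d) Over the Koszul operad of commutative algebras with $(xy)z=0$, neither the Nijenhuis law nor the Rota–Baxter law of any weight is exact.

In cases (a) and (c), free $O$-algebras are moreover free as $P$-algebras.

Khoroshkin [Kh] proves that $\mathrm{Com}$, $\mathrm{Ass}$, $\mathrm{Lie}$, $\mathrm{PreLie}$ and $\mathrm{Zinb}$ are PBW, as is every operad with a Gröbner basis whose leading monomials are left combs. He also proves that $\mathrm{Pois}$, $\mathrm{Perm}$ and $\mathrm{Leib}$ are not PBW.

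Part (c) reaches these three operads. For $Q=\mathrm{Com},\mathrm{Lie},\mathrm{Ass},\mathrm{Pois}$, the algebra $Q'(Z)$ is respectively
$$S(Z),\qquad T(Z),\qquad T(Z)\otimes T(Z)^{\rm op},\qquad U\big(\mathrm{Lie}(Z)\otimes\Bbbk[\epsilon]/(\epsilon^2)\big).$$
In each case $Q'(Z)\subset Q'(X\oplus Z)$ is the inclusion of the enveloping algebra of a Lie subalgebra. So these four operads are flat by the classical PBW theorem. Tensoring the first three with $\mathrm{Perm}$ gives $\mathrm{Perm}$, $\mathrm{Leib}$ and $\mathrm{Dias}$.

**Corollary C.** Let $P$ be one of $\mathrm{Com}$, $\mathrm{Ass}$, $\mathrm{Lie}$, $\mathrm{Pois}$, $\mathrm{PreLie}$, $\mathrm{Perm}$, $\mathrm{Leib}$, $\mathrm{Zinb}$, $\mathrm{Dias}$, and let $C=P^{\text{¡}}$. Then $O_\infty$ is the minimal model of $O$ for Rota–Baxter and differential operators of any weight, for Nijenhuis operators, and for Reynolds operators. For $P=\mathrm{Ass}$ the same holds for Rota–Baxter systems and one-sided averaging operators.

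This contains the five results listed above. It also covers Baxter's original commutative algebras.

The next corollary concerns the dendriform-type splitting of an operad, which does not preserve Koszulness in general [Va].

**Corollary D.** Suppose that the Rota–Baxter law of weight $0$ is exact over a Koszul operad $P$.

1. The minimal model for relative Rota–Baxter operators of weight $0$ on $P$-algebras is an explicit two-coloured version of $O_\infty$.
2. If $P$ is binary and finitely generated, its splitting $\mathrm{PreLie}\bullet P$ and the dual operad $\mathrm{Perm}\otimes P^!$ are Koszul.

Two questions remain open here. For the weight-zero Rota–Baxter law taken alone, Proposition 4.3 is a necessary and sufficient condition, but it is a condition on $O^\star$ rather than directly on $P$. Two-sided averaging operators are not treated.

Several ingredients are borrowed. Describing operators by their graphs is classical and underlies the derived-bracket constructions of [LST]. Passing to leading terms is the method of [DK]. The view of PBW theorems as freeness of right modules is from [DT, Kh]. Flatness resembles a condition of Umirbaev for Schreier varieties [Um]. The use of a nilpotent operad in (d) follows [Va].

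## 2. Conventions

We follow [LV]. Gradings are homological. A complex is **discrete** if its homology lies in degree $0$. The unit $\mathbb S$-module is $I$.

The dg cooperad $C$ has $C(0)=0$ and $C(1)=\Bbbk$, and $\overline C$ lies in degrees $\ge1$. It is taken nonsymmetric when $\Lambda$ is noncommutative. The twisting morphisms are $\iota:C\to\Omega C$ and $\kappa:C\to P$. The elements $\kappa(c)$ with $|c|=1$ generate $P$.

In the proofs, algebras and coalgebras over operads live in $\mathbb S$-modules vanishing in arity $0$, with the Cauchy tensor product. Thus $O$ is itself the free $O$-algebra on $I$, and $P\circ Z$ is the free $P$-algebra on $Z$. We write $*$ for the coproduct of $P$-algebras, and $A^2$ for the span of the values of all operations of arity $\ge2$.

Let $\mathsf BA=(C\circ A,d)$ be the bar construction of an algebra. Let $\Omega_\iota K$ and $\Omega_\kappa K$ be the cobar constructions of a dg $C$-coalgebra $K$. They turn direct sums into coproducts. We use two standard facts [LV, Chapters 6 and 11].

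**(F1)** The twisted composites $P\circ_\kappa C$, $C\circ_\kappa P$ and $\Omega C\circ_\iota C$ are quasi-isomorphic to $I$. In particular, $Z\to\mathsf B(P\circ Z)$ is a quasi-isomorphism.

**(F2)** The functors $\mathsf B,\Omega_\iota,\Omega_\kappa$ preserve quasi-isomorphisms. The maps $\Omega_\iota K\to\Omega_\kappa K$ and $\Omega_\iota\mathsf BA\to A$ are quasi-isomorphisms.

For (F2), filter by the number of factors from $A$ or $K$. These filtrations are finite in each arity, so there is no convergence issue.

## 3. The model: proof of Theorem A

Let $E$ be a graded operad with a derivation $d$ of degree $-1$. We do not assume $d^2=0$. For finite-dimensional spaces $X,Y$, put
$$\mathfrak g(X,Y)=\prod_n\mathrm{Hom}_{\mathbb S_n}\big(C(n),\,E(n)\otimes\mathrm{Hom}(X^{\otimes n},Y)\big).$$
Using composition in $E$, we regard its elements as maps $C\circ(E\otimes X)\to E\otimes Y$.

An element $g\in\mathfrak g(X,X)$ extends to a coderivation $\hat g$. An element $F\in\mathfrak g(X,Y)$ of degree $0$ extends to a coalgebra morphism $\tilde F$. Put
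$$f\bullet g=f\hat g,\qquad f\circledcirc F=f\tilde F.$$
These are the usual sums over two-vertex trees and over two-level trees.

Let $\hat d$ be induced by $d$ and $d_C$, and put $\partial f=df-(-1)^{|f|}f\hat d$. Evaluated on $c\in C$, this reads
$$(\partial f)(c)=d(f(c))-(-1)^{|f|}f(d_Cc),\qquad(\partial^2f)(c)=d^2(f(c)).$$

**Lemma 3.1.** Let $m\in\mathfrak g(Y,Y)$ and $m^\star\in\mathfrak g(X,X)$ have degree $-1$, and let $F\in\mathfrak g(X,Y)$ have degree $0$. Suppose that
$$\partial m+m\bullet m=0,\qquad \partial F=F\bullet m^\star-m\circledcirc F.$$
Then $\partial^2F=F\bullet\Theta$, where $\Theta=\partial m^\star+m^\star\bullet m^\star$.

*Proof.* Put $\delta=\hat d+\hat m$ and $\delta_\star=\hat d+\hat m^\star$. The map $\delta\tilde F-\tilde F\delta_\star$ is a coderivation along $\tilde F$. Its corestriction vanishes by the second hypothesis, so it is zero. Hence $\delta^2\tilde F=\tilde F\delta_\star^2$.

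Now $\delta^2=\hat d^2$ and $\delta_\star^2=\hat d^2+\hat\Theta$. Corestricting gives $d^2F-F\hat d^2=F\hat\Theta$. ∎

Let $E=O_\infty$ be the free graded operad on the generators in Theorem A. The generators are the components of two tautological elements:

- $m\in\mathfrak g(\Bbbk,\Bbbk)$, of degree $-1$, vanishing in arity one;
- $R\in\mathfrak g(L,W)$, of degree $0$.

Prescribing $\partial m$ and $\partial R$ defines $d$. We always set $\partial m=-m\bullet m$, so $m$ generates a copy of $\Omega C$.

**Graph laws.** Let $m_\Lambda\in\mathfrak g(\Lambda,\Lambda)$ be $m$ tensored with the iterated products of $\Lambda$. Let $F=1_L+R\in\mathfrak g(L,\Lambda)$, where $1_L$ is the inclusion $L\subset\Lambda$ placed in arity one. Define
$$\boxed{\ m^\star=\mathrm{pr}_L(m_\Lambda\circledcirc F),\qquad \partial R=R\bullet m^\star-\mathrm{pr}_W(m_\Lambda\circledcirc F).\ }\tag{1}$$
These are the $L$- and $W$-components of the equation $\partial F=F\bullet m^\star-m_\Lambda\circledcirc F$. Lemma 3.1 gives
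$$\partial^2R=\Theta+R\bullet\Theta .$$
The term $\Theta$ takes values in $L$, and the other two take values in $W$. Therefore $\Theta=0$ and $\partial^2R=0$.

**The Nijenhuis law.** Work over $\Bbbk[t]$ with $F=t+R$, and write $m\circledcirc F=\sum_kt^kM_k$. This sum is finite in each arity. Let $\mathbf r$ be the operator $g\mapsto R\bullet g$. Define
$$\boxed{\ m^t=\sum_{i,j\ge0}t^i(-\mathbf r)^jM_{i+j+1},\qquad \partial R=-\sum_{k\ge0}(-\mathbf r)^kM_k.\ }\tag{2}$$
Since $(t+\mathbf r)m^t=\sum_k(t^k-(-\mathbf r)^k)M_k$, we have $\partial F=F\bullet m^t-m\circledcirc F$. Hence $\partial^2R=(t+\mathbf r)\Theta$.

If $\Theta\neq0$, the right side has positive degree in $t$ in the lowest arity where $\Theta$ is nonzero. The left side does not involve $t$. So $\Theta=0$ and $\partial^2R=0$. Put $m^\star=m^t|_{t=0}$.

**End of the proof.** In both cases $d^2=0$. The generators have nonnegative degree, so filtering them by degree shows that $O_\infty$ is cofibrant. The only possible linear term in $\partial R$ is $-\mathrm{pr}_W(m_\Lambda\circledcirc1_L)$ in (1), and it vanishes when $L$ is a subalgebra.

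The operad $H_0(O_\infty)$ is generated by $P$ and the unary part $R_1$ of $R$, modulo the relations $d(R(c))=0$ for $|c|=1$. For such $c$, formula (1) reads
$$d(R(c))=(R_1\mathrm{pr}_L-\mathrm{pr}_W)\,m_\Lambda(c)(F_1,\dots,F_1).\tag{3}$$
The relation says that the graph of $R_1$ is closed under $\kappa(c)$. Likewise, (2) gives the relation that $(t+R_1)A[t]$ is closed under $\kappa(c)$. The operations $\kappa(c)$ generate $P$, so $H_0(O_\infty)=O$. ∎

The equation $\Theta=0$ says that $m^\star$ makes $O_\infty^\star:=O_\infty\otimes L$ an $\Omega C$-algebra. Its $H_0$ is the descendent algebra $O^\star$.

For Rota–Baxter operators of weight $\lambda$, formula (1) becomes
$$\partial R=\sum_{k\ge1}\lambda^{k-1}R\bullet M_k-M_0 .$$
For Rota–Baxter systems it is the differential in [QWZ, Appendix A].

## 4. A criterion for exactness

Call a graph law **multiplicative** if $L$ is an ideal and $\Lambda/L\cong\Bbbk^r$. Call it **homogeneous** if, in addition, $L^2=0$ and $W$ is a subalgebra. We count the Nijenhuis law as both multiplicative and homogeneous, with $r=1$. The Reynolds law and the Rota–Baxter laws of all weights are multiplicative.

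Give the $m$-generators **order** $0$, and give the $R$-generators of arity $n$ order $n$. For a homogeneous law, (1) and (2) show that $m^\star$ has order $n-1$ in arity $n$, and that $d$ preserves order. We grade $O_\infty^\star$ and $O^\star$ by order plus one. Their operations then preserve the grading.

**Lemma 4.1.** Let $\Lambda$ have Baxter type, and let $\Lambda_0=W\ltimes(\Lambda/W)$ be the associated homogeneous law, with operad $O_0$. If $\Lambda_0$ is exact over $P$, so is $\Lambda$. If moreover $O_0$ is a free $P$-algebra, so is $O$.

*Proof.* A term of $m_\Lambda\circledcirc F$ of arity $n$ with $j$ factors $1_L$ has order $n-j$. The terms with $j=0$ take values in $W$. So $d$ does not increase order, and its order-preserving part is the differential for $\Lambda_0$.

The filtration by order is exhaustive and bounded below. Hence $O_\infty$ is discrete and $\mathrm{gr}\,O\cong O_0$. Equivariant lifts of free generators of $O_0$ freely generate $O$. ∎

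The main structural fact is that $O_\infty$ is built from its own descendent algebra.

**Proposition 4.2.** For a multiplicative law there are isomorphisms
$$O_\infty\cong\Omega_\iota\big(I\oplus(\mathsf BO_\infty^\star)^{\oplus r}\big),\qquad O\cong P*(O^\star)^{*r}$$
of dg $\Omega C$-algebras and of $P$-algebras respectively. The $r$ maps $O^\star\to O$ are the components of $R_1$.

*Proof.* The $r$ characters of $\Lambda/L$ form a basis of $W^*$. Let $R^1,\dots,R^r$ be the corresponding components of $R$. Applying the characters to (1), or setting $t=0$ in the Nijenhuis case, gives
$$\partial R^i=R^i\bullet m^\star-m\circledcirc R^i.\tag{4}$$

Every tree in $O_\infty$ has a maximal, possibly trivial, subtree of $m$-vertices at its root. Each input of that subtree is either a leaf or the output of an $R$-vertex carrying arbitrary trees. Thus
$$O_\infty=\Omega C\circ\big(I\oplus(C\circ O_\infty^\star)^{\oplus r}\big).$$
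Equation (4) reads $dR^i=R^i(\hat d+\hat m^\star)-m\circledcirc R^i$. The first term is the bar differential, and the second is the cobar twisting. This proves the first isomorphism.

The second follows from (F2) on taking $H_0$, which preserves coproducts of nonnegatively graded algebras. ∎

For a multiplicative law put
$$\Gamma=\Omega_\kappa\big(I\oplus(\mathsf BO^\star)^{\oplus r}\big).$$
This is the derived version of the coproduct $P*(O^\star)^{*r}$.

**Proposition 4.3.** If a multiplicative law is exact, then $\Gamma$ is discrete. For homogeneous laws the converse also holds.

*Proof.* Proposition 4.2 and $\pi$ give a map $O_\infty\to\Gamma$. By (F2), it is a quasi-isomorphism if $\pi$ is one. This proves the first claim.

Now let the law be homogeneous and let $\Gamma$ be discrete. Suppose that $\pi$ is a quasi-isomorphism in orders $<w$; this is vacuous for $w=0$. Because of the shift by one, $O_\infty^\star\to O^\star$ is a quasi-isomorphism in orders $\le w$. By (F2), so is $O_\infty\to\Gamma$. Hence $O_\infty$ is discrete in orders $\le w$, and the induction continues. ∎

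When $r=1$, counting the factors $I$ decomposes $\Gamma$ into subcomplexes:
$$\Gamma=\bigoplus_{j\ge0}\Gamma_j,\qquad \Gamma_j=(P^{(j)}\circ\mathsf BO^\star)\otimes_{\mathbb S_j}I^{\otimes j}.\tag{5}$$
Here $P^{(j)}$ is the $j$-th derivative, and the cobar twisting uses its right $P$-module structure.

## 5. Proof of Theorem B(b) and B(d)

**PBW is sufficient.** By Lemma 4.1 and Proposition 4.3, we must show that $\Gamma$ is discrete for homogeneous laws with $r=1$.

Let $P'\cong U_0\circ P$. The chain rule gives isomorphisms of right $P$-modules
$$(M\circ P)'\cong(M'\circ P)\otimes P'\cong(M'\otimes U_0)\circ P.$$
So every $P^{(j)}$ is free, and $P^{(j)}\circ_\kappa C$ is discrete by (F1).

Filter $\Gamma_j$ by the number of factors $O^\star$. This filtration is finite in each arity. The associated graded complex is
$$\big((P^{(j)}\circ_\kappa C)\circ O^\star\big)\otimes_{\mathbb S_j}I^{\otimes j},$$
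which is discrete. Hence $\Gamma$ is discrete.

**PBW is necessary.** Take the product algebra $\Lambda=W\times L$, where $W=\Bbbk$ and $L$ is a line with zero multiplication. For a binary product, the law is $Ra\,Rb=0$. It is homogeneous of rank one, and $O^\star$ has zero operations. Therefore
$$\Gamma_1=\big((P'\circ_\kappa C)\circ O^\star\big)\otimes I .$$
Since $O^\star$ contains $I$, exactness forces $P'\circ_\kappa C$ to be discrete.

The functor $M\mapsto M\circ_\kappa C$ is exact on right $P$-modules, and $H_0(M\circ_\kappa C)$ is the space of indecomposables of $M$. Lift the indecomposables $U_0$ of $P'$ to obtain an exact sequence
$$0\to K\to U_0\circ P\to P'\to0 .$$
The long exact sequence gives $H_0(K\circ_\kappa C)=0$. A nonzero right module has indecomposables in its lowest arity, so $K=0$. Thus $P$ is PBW.

**Higher rank.** For $\mathrm{Com}$, $\mathrm{Ass}$ and $\mathrm{Lie}$, coproducts preserve quasi-isomorphisms.

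- For $\mathrm{Com}$ and $\mathrm{Ass}$, the coproduct is a direct sum of tensor products of the factors.
- For $\mathrm{Lie}$, the enveloping algebra functor preserves coproducts. It also preserves and reflects quasi-isomorphisms, by the natural isomorphism of complexes $U(\mathfrak h)\cong S(\mathfrak h)$.

So $\Gamma\simeq P*(O^\star)^{*r}$ is discrete for every $r$. Lemma 4.1 and Proposition 4.3 complete the proof of (b). ∎

**The counterexample.** Let $P(2)=\Bbbk\mu$ with $\mu$ commutative, and let $P(n)=0$ for $n\ge3$. This operad is Koszul because its dual is free. Take $C=P^{\text{¡}}$.

Since $P'=\Bbbk\oplus I$, the complex $\Gamma_1$ has $\mathsf BO^\star\otimes I$ as a direct summand. By Proposition 4.3, it suffices to show that $H_1(\mathsf BO^\star)\ne0$.

Put $u=x_1x_2$ and $v=x_3x_4$. Every product having $u$ or $v$ as a factor vanishes. So their descendent product is zero, and $(s\mu;u,v)$ is a cycle.

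Consider the $P$-algebra $A$ with basis $a,b,c$, where $ab=ba=c$ and all other products vanish. For the Rota–Baxter law of weight $\lambda$, set $Ra=Rc=0$ and $Rb=-\lambda b$. For the Nijenhuis law, set $R=0$. In both cases the descendent product and all products $Rx\,Ry$ vanish. So $R$ is an operator and $\mathsf BA^\star$ has zero differential.

The substitution $x_1=x_3=a$, $x_2=x_4=b$ defines a chain map $(\mathsf BO^\star)(4)\to\mathsf BA^\star$. It sends our cycle to $(s\mu;c,c)$, which is nonzero in $s\mu\otimes S^2A$. Hence the cycle is not a boundary. This proves (d). ∎

## 6. Proof of Theorem B(c)

Let $P=Q$ or $P=\mathrm{Perm}\otimes Q$, with $Q$ flat. By Lemma 4.1, we may assume that the law is Nijenhuis, or that $\Lambda=\Bbbk1\oplus L$ with $L^2=0$. Put $D=O^\star$.

We prove that **$D$ is a free $P$-algebra**. This suffices: if $D=P\circ Z$, then $\Gamma\simeq P\circ(I\oplus Z)$ by (F1) and (F2), and $O=P*D$ is free.

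Flatness applies to $\mathbb S$-modules $X,Z$ as well as to vector spaces. Indeed, in characteristic $0$ we can choose a natural space $K(X,Z)$ of minimal module generators. The multiplication $Q'(Z)\otimes K(X,Z)\to Q'(X\oplus Z)$ is then an isomorphism of Schur functors.

### Step 1: passing from algebras to modules

In both cases there is an operad map $P\to Q$. For a $P$-algebra $A$, put
$$\mathcal U(A)=Q'\circ_PA,\qquad \mathcal N(A)=\begin{cases}A'&\text{if }P=Q,\\ A&\text{if }P=\mathrm{Perm}\otimes Q.\end{cases}$$
The associative algebra $\mathcal U(A)$ is spanned by the symbols $\mu(a_1,\dots,a_j,-)$. It acts on $\mathcal N(A)$ by filling the empty input, which in the second case is the marked one. Let $\mathcal U(A)_+$ be its part of positive arity. We have:

1. $\mathcal U(P\circ Z)=Q'\circ Z$ and $\mathcal N(P\circ Z)=(Q'\circ Z)\otimes\mathcal N(Z)$.
2. $\mathcal U(A)_+\,\mathcal N(A)=\mathcal N(A^2)$.
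3. If $A=P*B$, the natural map
$$\big(\mathcal U(A)\otimes\mathcal N(I)\big)\oplus\big(\mathcal U(A)\otimes_{\mathcal U(B)}\mathcal N(B)\big)\longrightarrow\mathcal N(A)$$
is an isomorphism.

Properties 1 and 2 follow from the chain rule, or from the definition of $\mathrm{Perm}\otimes Q$. Property 3 follows from Property 1 when $B$ is free. Both sides preserve reflexive coequalizers in $B$, so it holds in general.

### Step 2: induction on arity

Choose an equivariant complement $Z$ to $D^2$ in $D$, graded by order. Suppose that $P\circ Z\to D$ is bijective in arities $\le n$; this is vacuous for $n=0$. Put
$$U=\mathcal U(O),\qquad V=\mathcal U(D),\qquad N=\mathcal N(O),$$
so that $\mathcal N(D)=N\otimes L$.

By Proposition 4.2, $R$ induces a map $V\to U$ which agrees in arities $\le n$ with the inclusion $Q'\circ Z\subset Q'\circ(I\oplus Z)$.

Say that the elements of $\mathcal N(A)$ coming from $A(j)$ have **size** $j$. From now on, work modulo sizes greater than $n+1$. A free module then means a truncated free module, and such modules are projective among truncated modules.

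All sizes are at least $1$, so only the parts of $U$ and $V$ of arity $\le n$ act. By flatness, **every free $U$-module is therefore free over $V$**.

It is enough to prove that $\mathcal N(D)$ is free over $V$. By Property 2 it is then free on $\mathcal N(Z)$. By Property 1 the map $P\circ Z\to D$ is then bijective in arity $n+1$.

### Step 3: comparing two actions

Define decreasing $U$-submodules of $N$ by
$$N_0=N,\qquad N_{k+1}=U\cdot R(N_k\otimes L).$$
For $x\in N_k$, $l\in L$ and $b_i\in D$, the descendent operations satisfy
$$\mu^\star(b_1,\dots,b_j,x\otimes l)\equiv\mu(Rb_1,\dots,Rb_j,x)\otimes l\pmod{N_{k+1}\otimes L}.\tag{6}$$
For the graph law, $\mu^\star$ is the sum of the terms in which $R$ is applied to all inputs but one. Every term other than the displayed one contains $R(x\otimes l)$.

For the Nijenhuis law, $\mu^\star=\sum_{S\ne\emptyset}(-R)^{|S|-1}\mu_S$, where $\mu_S$ applies $R$ to the inputs outside $S$. Every term other than the displayed one applies $R$ to $x$ or to an element of $Ux$. This proves (6).

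Thus $N_k\otimes L$ is a $V$-submodule of $\mathcal N(D)$. Put $G_k=N_k/N_{k+1}$. By (6), $V$ acts on $G_k\otimes L$ through the map $V\to U$.

We claim that each $G_k$ is free over $U$. Property 3 gives
$$U\otimes_V(N\otimes L)\cong N_1,\qquad G_0\cong U\otimes\mathcal N(I).$$
Suppose that $G_0,\dots,G_k$ are free over $U$. Then the $G_i\otimes L$ with $i\le k$ are free over $V$. Hence $N_i\otimes L$ is a direct summand of the $V$-module $N\otimes L$ for every $i\le k+1$. It follows that $U\otimes_V(N_i\otimes L)\cong N_{i+1}$ for these $i$. Therefore
$$G_{k+1}\cong U\otimes_V(G_k\otimes L),$$
which is free over $U$. This proves the claim.

So $\mathcal N(D)$ has a filtration with $V$-free quotients. It is finite in each order, because $N_k$ lies in orders $\ge k$. Lifting homogeneous generators of the quotients shows that $\mathcal N(D)$ is free over $V$. This completes the induction and proves (c). ∎

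## 7. Proof of Theorem B(a)

The Reynolds differential can increase order, so we use induction on arity alone. The following lemma holds for every graph law. Again put $D=O^\star$.

**Lemma 7.1.** Let $n\ge2$, and suppose that $\pi$ is a quasi-isomorphism in arities $<n$. Suppose that $G$ and $Z$ are $\mathbb S$-modules concentrated in arities $<n$, with morphisms
$$P\circ G\to O,\qquad P\circ Z\to D$$
that are bijective in arities $<n$. Let $f:P\circ Z\to(P\circ G)\otimes\Lambda$ be the unique morphism lifting the graph embedding $D\to O\otimes\Lambda$, and put $\ell=\mathrm{pr}_Lf$.

If $\ell$ is injective in arity $n$, then $\pi$ is a quasi-isomorphism in arity $n$, and both displayed morphisms are injective in arity $n$.

*Proof.* Let $T=O_\infty(1)$, the free associative algebra on $W^*\otimes L$. Let $E_m$ and $E_R$ be the $m$- and $R$-generators of arity $\ge2$. Cutting a tree at its lowest non-unary vertex gives
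$$O_\infty(n)=T\otimes\big((E_m\oplus E_R)\circ O_\infty\big)(n).$$
The trees above that vertex have arity $<n$. Applying $\pi$ to them gives a quotient
$$J=T\otimes\big((E_m\oplus E_R)\circ O\big)(n).$$
The kernel is spanned by the composites $x(y_1,\dots,y_k)$ with $k\ge2$ and some $y_i\in\ker\pi$. So $J$ is a quotient complex.

Filter by the arity of the lowest non-unary vertex, placing $E_m$ before $E_R$ in each arity. On the associated graded complex, the differential acts on that vertex by $d_C$ alone. The Künneth formula shows that $O_\infty(n)\to J$ is a quasi-isomorphism.

By (1), separating $E_m$ from $E_R$ gives an exact sequence of complexes
$$0\to T\otimes s^{-1}(\mathsf BO/O)(n)\to J\to T\otimes W^*\otimes(\mathsf BD/D)(n)\to0 .$$
The complex $(\mathsf BO/O)(n)$ involves $O$ only in arities $<n$, so we may replace $O$ by $P\circ G$ in it. By (F1), $\mathsf B(P\circ G)(n)$ is acyclic. Hence $(\mathsf BO/O)(n)$ has homology $(P\circ G)(n)$, concentrated in degree $1$. The same argument applies to $D$ and $Z$.

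Thus $J$ has homology only in degrees $1$ and $0$, given by the kernel and cokernel of the connecting map
$$\Delta:T\otimes W^*\otimes(P\circ Z)(n)\longrightarrow T\otimes(P\circ G)(n).$$
By (3),
$$\Delta(\tau\otimes\xi\otimes b)=\tau\cdot\big(\xi\otimes\ell(b)\big)-\tau\otimes\xi\big(\mathrm{pr}_Wf(b)\big).$$
In the first term, $\xi\otimes\ell(b)$ lies in $(W^*\otimes L)\otimes(P\circ G)(n)\subset T\otimes(P\circ G)(n)$.

The first term raises word length in $T$ by one, and it is injective because $\ell$ is injective and $T$ is free. The second term preserves word length. Comparing top lengths shows that $\Delta$ is injective and that its image meets $1\otimes(P\circ G)(n)$ trivially.

So $O_\infty(n)$ is discrete, and $(P\circ G)(n)$ injects into $\operatorname{coker}\Delta=O(n)$. Finally, $(P\circ Z)(n)\to D(n)=O(n)\otimes L$ is $\ell$ followed by this injection. ∎

The induction starts at $n=2$ with $G=O(1)$ and $Z=D(1)$. After each application of the lemma, we add complements in arity $n$ to $G$ and $Z$. So exactness and freeness both follow once we verify that $\ell$ is injective at each step.

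**Differential type.** The projection $\Lambda\to\Lambda/W\cong\Bbbk$ identifies $D$ with $O$. Take $Z=G$. Then $\ell$ is the identity.

**The Reynolds law.** By Proposition 4.2 we have $O=P*D$, so we may take $G=I\oplus RZ$. The graph embedding is $a\mapsto Ra+(a-Ra)\epsilon$, and $\mathrm{pr}_L(x+y\epsilon)=x+y$. For $\mu\in P(k)$ and $z_i\in Z$, this gives
$$\ell\big(\mu(z_1,\dots,z_k)\big)=\sum_{i=1}^k\mu(Rz_1,\dots,z_i,\dots,Rz_k)-(k-1)\,\mu(Rz_1,\dots,Rz_k).\tag{7}$$
On the right, the bare $z_i$ is regarded as an element of $O$ and expanded in $P\circ G$.

Let $\rho:O\to D$ be the morphism of $P$-algebras with $\rho(I)=0$ and $\rho R=\mathrm{id}$. The identity map $D\to O$ sends $D^2$ into $O^2$. Composing it with $\rho$ therefore induces an endomorphism $\theta$ of $D/D^2$. It satisfies
$$\theta[Ra]=[a],\qquad \theta[a]=0\quad\text{for }a\in I+O^2 .$$
Since $O=\sum_{j\geq0}R^j(I+O^2)$, the map $\theta$ is locally nilpotent. In arities $<n$ we regard it as an endomorphism of $Z$.

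Compose $\ell$ with the morphism $P\circ G\to P\circ Z$ that kills $I$ and sends $Rz$ to $z$. By (7), the composite does not decrease the number $k$ of factors from $Z$. On the graded piece $P(k)\otimes_{\mathbb S_k}Z^{\otimes k}$ it acts as
$$\theta_1+\dots+\theta_k-(k-1),$$
where $\theta_i$ acts on the $i$-th factor.

In arity $n$ we have $2\le k\le n$. So this operator is a nonzero scalar plus a locally nilpotent operator, and it is invertible. Hence $\ell$ is injective. This proves (a) and completes the proof of Theorem B. ∎

## 8. Proof of Corollary D

Take the Rota–Baxter law of weight $0$ and $C=P^{\text{¡}}$.

**Part 1.** A relative Rota–Baxter operator is a map $R:M\to A$, from a module to a $P$-algebra, whose graph is a subalgebra of $A\ltimes M$.

Assign a **charge** $0$ or $1$ to each leaf of a tree in $O_\infty$. Define the charge of any edge, including the root, as the sum of the leaf charges above it minus the total order of the vertices above it. Call the tree **admissible** if all its charges are $0$ or $1$.

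In an admissible tree, an $m$-vertex has at most one input of charge $1$. An $R$-vertex has all inputs of charge $1$ and output of charge $0$. By (1), admissible trees span a subcomplex. The differential leaves the charge of every existing edge unchanged, so the other trees span a subcomplex too.

Thus, for each assignment of leaf charges, the admissible part is a direct summand of $O_\infty$, and it is discrete. Together these parts form a minimal quasi-free two-coloured operad. Read charge $0$ as $A$ and charge $1$ as $M$. By (3), its $H_0$ is the operad of relative Rota–Baxter operators. This proves Part 1.

**Part 2.** Let $\mathcal S_\infty$ be the operad of admissible trees whose leaves and root all have charge $1$. It is discrete. Put $\mathcal S=H_0(\mathcal S_\infty)\subset O$.

Cutting along the internal edges of charge $1$ shows that $\mathcal S_\infty$ is quasi-free. A generator has an $m$-vertex at its root. One input of this vertex is a leaf, and each other input is a tree of $m$-vertices topped by $R$-vertices. So the complex of indecomposables is
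$$\big(s^{-1}\overline C{}'\circ\Omega C\circ C\big)\otimes I .$$

Filter it by the arity of the root vertex. The associated graded differential is that of $\Omega C\circ_\iota C$, because the terms $R\bullet m^\star$ create an internal edge of charge $1$. By (F1), the homology in arity $n$ has dimension $n\dim C(n)$ and lies in degree $n-2$.

This is the desuspended bar homology of $\mathcal S$. Hence $\mathcal S$ is binary, quadratic and Koszul, with $2\dim C(2)$ generators and $3\dim C(3)$ relations.

The generators of $\mathcal S$ are the operations $\mu(Ra,b)$ and $\mu(a,Rb)$. By [BBGN], these satisfy the relations of the Manin black product $\mathrm{PreLie}\bullet P$. By [Va], that operad has Koszul dual $\mathrm{Perm}\otimes P^!$. It therefore also has $2\dim C(2)$ generators and $3\dim C(3)$ relations. So the surjection $\mathrm{PreLie}\bullet P\to\mathcal S$ is an isomorphism. ∎
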